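\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{rems}{Remarks}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Approximate recoverability with averaged Petz maps]{Approximate recoverability with averaged Petz maps: the exact worst case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Petz map violates the recovery inequality conjectured by Seshadreesan, Berta and Wilde, while the average of the rotated Petz maps against the measure $\beta$ of Junge et al.\ satisfies it. We prove that every probability measure $\mu\neq\beta$ violates it, already on a qubit, and we determine the size of the violation. For every $\mu$ and every bound on the relative entropy loss, we find the exact worst-case fidelity of recovery. The optimal additive correction to the inequality is $D(\beta|\mu)$, and the optimal multiplicative constant is $\|d\mu/d\beta\|_\infty$. The same formulas hold for conditional mutual information. They follow from a converse to the integral inequality of Junge et al.: that inequality is the only dimension-free constraint on the fidelities of the rotated Petz maps.
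\end{abstract}

\subjclass[2010]{94A17, 15A45}
\keywords{relative entropy, fidelity, recoverability, rotated Petz map, Toeplitz matrix}
\maketitle

\section{Introduction}

Let $A,B\in M_n(\C)$ be density matrices and let $\phi:M_n(\C)\to M_{n'}(\C)$ be a quantum channel. We assume that $B$ and $\phi(B)$ are positive definite, and call $(A,B,\phi)$ a \emph{triple}. With $D(A|B)=\tr A(\ln A-\ln B)$, the \emph{loss} of the triple is
\[
\Delta=D(A|B)-D(\phi(A)|\phi(B)).
\]
Lindblad's data processing inequality \cite{lin} says that $\Delta\geq0$. For $t\in\R$, the \emph{rotated Petz map} is the channel
\[
\cR^t(Y)=B^{z}\,\phi^*\big(\phi(B)^{-z}Y\phi(B)^{-\bar z}\big)\,B^{\bar z},\qquad z=\frac{1+it}{2}.
\]
The ordinary Petz map is $\cR^0$. By Petz's theorem \cite{petz}, it restores $A$ from $\phi(A)$ exactly when $\Delta=0$.

When $\Delta>0$, the quality of recovery is measured by the fidelity $F(A|C)=\tr(A^{1/2}CA^{1/2})^{1/2}$. Put $F_t=F(A|\cR^t(\phi(A)))$. Seshadreesan, Berta and Wilde \cite{sbw} conjectured that
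\begin{equation}\label{sbw}
-2\ln F_0\leq\Delta .
\end{equation}
Bhattacharya \cite{bh} refuted this with a $2\times2$ example, in which the two sides are about $1.5349$ and $1.5191$.

\medskip

Rotations repair the inequality. After the work of Fawzi and Renner \cite{fr} on conditional mutual information, Wilde \cite{wilde} proved \eqref{sbw} with $\sup_tF_t$ in place of $F_0$. Junge, Renner, Sutter, Wilde and Winter \cite[Theorem 2.1]{jrsww} then used Hirschman's form of the three lines theorem to show that every triple satisfies
\begin{equation}\label{jr}
-2\int_\R\ln F_t\,d\beta(t)\leq\Delta,\qquad d\beta(t)=\frac{\pi\,dt}{2(\cosh\pi t+1)}.
\end{equation}
For a Borel probability measure $\mu$ on $\R$, consider the \emph{averaged Petz map} (see \cite{pb}) and its fidelity,
\[
\cR_\mu=\int_\R\cR^t\,d\mu(t),\qquad F_\mu=F(A|\cR_\mu(\phi(A))).
\]
By concavity, \eqref{jr} shows that
\begin{equation}\label{mu}
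-2\ln F_\mu\leq\Delta
\end{equation}
holds for $\mu=\beta$. The example of \cite{bh} shows that it fails for the point mass at $0$.

Later refinements of \eqref{jr} and \eqref{mu} keep the weight $\beta$. Sutter, Berta and Tomamichel \cite{sbt} replaced the left side of \eqref{mu} by a measured relative entropy. Rubboli, Arqand and Wilde \cite{raw} strengthened the integrand of \eqref{jr} for conditional mutual information, and Yang \cite{yang} obtained an exact integral formula for $\Delta$. For a single rotation there are stability bounds by Carlen and Vershynina \cite{cv}, Gao and Wilde \cite{gw}, Bhattacharya \cite{bh} and Yang \cite{yang}, with constants that depend on the spectra of the states. These results do not say whether $\beta$ is needed, or how much is lost by using another measure. We answer both questions.

\medskip

In section 2 we show that \eqref{mu} fails for \emph{every} $\mu\neq\beta$, with the qubit state and the channel used in \cite{bh}.

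Our main result, in section 4, gives the exact size of the failure. Write $\mu=m\beta+\mu_s$, where $m\geq0$ is a density and $\mu_s$ is singular. For every $\delta>0$,
\begin{equation}\label{intro}
\inf_{\Delta\leq\delta}F_\mu^2=\int\min(m,\lambda)\,d\beta,\qquad\text{where}\qquad\int\ln^+\frac m\lambda\,d\beta=\delta .
\end{equation}
The second equation defines $\lambda>0$, and the infimum is $0$ if $m=0$ almost everywhere. In particular,
\[
\sup\,(-2\ln F_\mu-\Delta)=D(\beta|\mu),\qquad
\lim_{\delta\to0}\ \sup_{\Delta\leq\delta}\,(1-F_\mu^2)=\mu_s(\R).
\]
The least $C$ with $-2\ln F_\mu\leq C\Delta$ is $\|m\|_\infty$ if $\mu_s=0$, and no such $C$ exists if $\mu_s\neq0$. In section 5 we prove that all of this remains true for conditional mutual information.

The inequality ``$\geq$'' in \eqref{intro} is a short consequence of \eqref{jr}. The new content is the reverse inequality. It rests on section 3, where we build triples for which $t\mapsto F_t$ approximates any prescribed continuous function and \eqref{jr} is asymptotically an equality. The construction also shows that a bounded number of rotations cannot work, even if the angles are chosen to suit $B$ and $\phi$.

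\medskip

\textbf{Note:} Infima and suprema over triples run over all dimensions. Inner products are linear in the first variable. We write $\hat\mu(\xi)=\int e^{i\xi t}d\mu(t)$, and we use the classical formula
\begin{equation}\label{fourier}
\hat\beta(\xi)=\frac{\xi}{\sinh\xi}.
\end{equation}
Alberti's formula $F(A|C)^2=\inf_{Z>0}\tr(AZ)\tr(CZ^{-1})$ \cite{alb} shows that $F(A|C)^2$ is concave in $C$. It equals $\tr AC$ when $A$ is pure. Hence
\begin{equation}\label{conc}
F_\mu^2\geq\int F_t^2\,d\mu(t),\qquad\text{with equality if $A$ is pure.}
\end{equation}

\section{Averaged Petz maps on a qubit}

In this section $\phi$ is the diagonal pinching on $M_2(\C)$, and
\[
A=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
B=\begin{pmatrix}a&c\\ \bar c&b\end{pmatrix},\qquad a>b>0,\quad a+b=1,\quad |c|^2<ab.
\]
The example of \cite{bh} has $a=3/4$ and $c=-1/4$.

\begin{thm}\label{qubit}
Fix $\mu$, $a$ and $b$, and put $\xi=\frac12\ln(a/b)$. As $c\to0$,
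\begin{equation}\label{expand}
-2\ln F_\mu-\Delta=\frac{\re\big[c\,(\hat\beta(\xi)-\hat\mu(\xi))\big]}{\sqrt{ab}}+o(|c|).
\end{equation}
Consequently \eqref{mu} holds for all triples of this form if and only if $\mu=\beta$.
\end{thm}

\begin{proof}
The eigenvalues of $B$ are $\lambda_1=a+O(|c|^2)$ and $\lambda_2=b+O(|c|^2)$, and $\lambda_1-\lambda_2\geq a-b$. For any function $f$, the off-diagonal entries of $f(B)$ are $c$ and $\bar c$ times $(f(\lambda_1)-f(\lambda_2))/(\lambda_1-\lambda_2)$. Since $A$ is pure and $\phi(A)=I/2$,
\[
D(A|B)=-\tfrac12\ln\det B-\re(\ln B)_{12},\qquad D(\phi(A)|\phi(B))=-\ln2-\tfrac12\ln ab.
\]
Using $a-b=2\sqrt{ab}\sinh\xi$ and \eqref{fourier}, we obtain
\begin{equation}\label{qloss}
\Delta=\ln2-\frac{\hat\beta(\xi)\re c}{\sqrt{ab}}+O(|c|^2).
\end{equation}

Now let $z=(1+it)/2$ and write
\[
B^z=\begin{pmatrix}p&cq\\ \bar cq&r\end{pmatrix},\qquad q=\frac{\lambda_1^z-\lambda_2^z}{\lambda_1-\lambda_2}.
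\]
The recovered state is $C_t=\frac12B^z\phi(B)^{-1}B^{\bar z}$, so
\[
F_t^2=\frac12+\re(C_t)_{12}=\frac12+\frac12\re\Big[c\Big(\frac{p\bar q}{a}+\frac{q\bar r}{b}\Big)\Big].
\]
We have $|p|,|r|\leq1$ and $|q|\leq2/(a-b)$ for all $t$. For fixed $t$, as $c\to0$,
\[
\frac{p\bar q}{a}+\frac{q\bar r}{b}\longrightarrow
\frac{a^z(a^{\bar z}-b^{\bar z})}{a(a-b)}+\frac{(a^z-b^z)b^{\bar z}}{b(a-b)}
=\frac{a^zb^{\bar z}}{ab}=\frac{e^{i\xi t}}{\sqrt{ab}}.
\]
By \eqref{conc} and dominated convergence, $2F_\mu^2=1+\re[c\,\hat\mu(\xi)]/\sqrt{ab}+o(|c|)$. Together with \eqref{qloss}, this gives \eqref{expand}.

If $\mu\neq\beta$, then $\hat\mu(\xi)\neq\hat\beta(\xi)$ for some $\xi>0$. Choose $a,b$ with this value of $\xi$, and let $c$ be a small positive multiple of the complex conjugate of $\hat\beta(\xi)-\hat\mu(\xi)$. Then the right side of \eqref{expand} is positive, and \eqref{mu} fails. For $\mu=\beta$, inequality \eqref{mu} follows from \eqref{jr} and \eqref{conc}.
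\end{proof}

\begin{rems}\leavevmode
\begin{enumerate}
\item For the ordinary Petz map, $\hat\mu(\xi)=1>\hat\beta(\xi)$. So \eqref{sbw} fails for every $a>b$ and all sufficiently small $c<0$. This explains the example in \cite{bh}.
\item The measured relative entropy is at least $-2\ln F$. Thus $\beta$ is also the only measure for which the inequality of \cite{sbt} holds.
\item The reason $\beta$ appears in \eqref{qloss} is that it represents the divided difference of the logarithm. The same identity is used in \cite{sbt} to recover Lieb's triple matrix inequality.
\end{enumerate}
\end{rems}

\section{Fidelity profiles of the rotated Petz maps}

We call $t\mapsto F_t^2$ the \emph{profile} of a triple. Let $E_{11},E_{22}$ be the diagonal matrix units of $M_2(\C)$. A \emph{block triple} is one of the form
\begin{equation}\label{block}
A=xx^*\otimes E_{11},\qquad B=S\otimes E_{11}+(W-S)\otimes E_{22},
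\end{equation}
with $\phi:M_n(\C)\otimes M_2(\C)\to M_n(\C)$ the partial trace. Here $x\in\C^n$ is a unit vector, $0<S<W$ and $\tr W=1$. We have $\phi(A)=xx^*$, $\phi(B)=W$ and $\phi^*(Y)=Y\otimes I$. Therefore
\begin{equation}\label{blockformulas}
F_t^2=\big|\langle S^zW^{-z}x,x\rangle\big|^2\quad\Big(z=\frac{1+it}{2}\Big),\qquad
\Delta=\langle(\ln W-\ln S)x,x\rangle .
\end{equation}

We need two elementary facts about the matrix exponential.

\begin{lem}\label{exp}
Let $X\in M_n(\C)$, $x\in\C^n$, $\gamma\in\R$ and $\zeta\in\C$.
\begin{enumerate}
\item[(i)] If $X+X^*\leq\gamma I$, then $\|e^X\|\leq e^{\gamma/2}$.
\item[(ii)] $\|e^Xx-e^\zeta x\|\leq e^{\|X\|+|\zeta|}\,\|Xx-\zeta x\|$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), note that $\frac{d}{ds}\|e^{sX}v\|^2\leq\gamma\|e^{sX}v\|^2$ for every vector $v$. For (ii), use
\[
e^Xx-e^\zeta x=\int_0^1e^{(1-s)\zeta}e^{sX}(Xx-\zeta x)\,ds.\qedhere
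\]
\end{proof}

The next theorem is the main construction. The matrix $W$ has geometric spectrum, and $S$ is a scalar multiple of a unitary conjugate of $W$.

\begin{thm}\label{trig}
Let $\omega>0$, and let $g(t)=\sum_{|k|\leq d}g_ke^{ik\omega t}$ be a real trigonometric polynomial with $\min g>0$. For every $n>d$ there is a block triple on $\C^n\otimes\C^2$ such that
\[
\sup_{t\in\R}\big|F_t^2-e^{-g(t)}\big|+\Big|\Delta-\int g\,d\beta\Big|\leq\frac{C_g}{\sqrt n},
\]
where $C_g$ depends only on $g$ and $\omega$.
\end{thm}

\begin{proof}
Let $J_k$ be the $n\times n$ matrix whose $(p,q)$ entry is $1$ if $p-q=k$, and $0$ otherwise. Let $W$ be the density matrix proportional to $\operatorname{diag}(e^{2\omega},e^{4\omega},\dots,e^{2n\omega})$. Then
\[
J_k^*=J_{-k},\qquad W^zJ_kW^{-z}=e^{2k\omega z}J_k\qquad(z\in\C).
\]
Define
\[
K(z)=-\sum_{0<|k|\leq d}\frac{g_ke^{2k\omega z}}{2\sinh k\omega}\,J_k,\qquad
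\kappa(z)=-\sum_{0<|k|\leq d}\frac{g_ke^{2k\omega z}}{2\sinh k\omega},
\]
and put $K=K(0)$. Since $g_{-k}=\overline{g_k}$,
\begin{equation}\label{sym}
K(z)^*=-K(-\bar z),\qquad\overline{\kappa(z)}=-\kappa(-\bar z).
\end{equation}
In particular, $e^K$ is unitary and $\kappa(0)$ is purely imaginary. Set
\[
S=e^{-g_0}\,e^{-K}We^{K},\qquad x=n^{-1/2}(1,\dots,1)^T .
\]
Then $S>0$. Because $W^zKW^{-z}=K(z)$, we have
\begin{equation}\label{cocycle}
S^zW^{-z}=e^{-g_0z}\,e^{-K}e^{K(z)}\qquad(z\in\C).
\end{equation}

We first check that $S<W$. By \eqref{sym},
\[
K(\tfrac12)+K(\tfrac12)^*=K(\tfrac12)-K(-\tfrac12)=g_0I-T,\qquad T=\sum_{|k|\leq d}g_kJ_k .
\]
Let $\eta=\min g$. The Toeplitz matrix $T$ satisfies
\[
\langle Tv,v\rangle=\frac1{2\pi}\int_0^{2\pi}g(s/\omega)\Big|\sum_{q=1}^nv_qe^{iqs}\Big|^2ds\geq\eta\|v\|^2 .
\]
Lemma \ref{exp}(i) and \eqref{cocycle} give
\[
\|S^{1/2}W^{-1/2}\|\leq e^{-g_0/2}e^{(g_0-\eta)/2}=e^{-\eta/2}.
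\]
Thus $S\leq e^{-\eta}W<W$, and \eqref{block} defines a block triple.

Next we estimate the entire function $f_n(z)=\langle S^zW^{-z}x,x\rangle$ on the strip $|\re z|\leq1$. All bounds below are uniform on this strip, with constants independent of $n$. We have $\|J_k\|\leq1$ and $\|J_kx-x\|=\sqrt{|k|/n}$. So $\|K(z)\|$ and $|\kappa(z)|$ are bounded, and $\|K(z)x-\kappa(z)x\|=O(n^{-1/2})$. By Lemma \ref{exp}(ii),
\[
e^{K(z)}x=e^{\kappa(z)}x+O(n^{-1/2}).
\]
By \eqref{cocycle}, $f_n(z)=e^{-g_0z}\langle e^{K(z)}x,e^Kx\rangle$. Hence
\begin{equation}\label{limit}
f_n(z)=f(z)+O(n^{-1/2}),\qquad f(z)=\exp\big(-g_0z+\kappa(z)-\kappa(0)\big).
\end{equation}

For real $\theta$ and $t$, equation \eqref{sym} gives
\begin{equation}\label{modulus}
-\ln\Big|f\Big(\frac{\theta+it}{2}\Big)\Big|^2=\theta g_0+\sum_{0<|k|\leq d}g_k\,\frac{\sinh k\omega\theta}{\sinh k\omega}\,e^{ik\omega t}.
\end{equation}
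At $\theta=1$ the right side is $g(t)$. By \eqref{blockformulas} and \eqref{limit}, $F_t^2=e^{-g(t)}+O(n^{-1/2})$ uniformly in $t$.

Finally, $\Delta=-f_n'(0)$ by \eqref{blockformulas}. Cauchy's estimate and \eqref{limit} show that $\Delta=-f'(0)+O(n^{-1/2})$. By \eqref{fourier},
\[
-f'(0)=g_0+\sum_{0<|k|\leq d}g_k\,\frac{k\omega}{\sinh k\omega}=\int g\,d\beta .\qedhere
\]
\end{proof}

We can now describe all continuous limits of profiles.

\begin{thm}\label{profile}
Let $h:\R\to[0,1]$ be continuous and let $0\leq\delta<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] $-\int\ln h\,d\beta\leq\delta$.
\item[(ii)] There is a sequence of triples whose losses tend to $\delta$ and whose profiles tend to $h$ pointwise.
\item[(iii)] There is a sequence of block triples whose losses tend to $\delta$ and whose profiles tend to $h$ uniformly on compact sets.
\end{enumerate}
\end{thm}

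\begin{proof}
Clearly (iii) implies (ii). By \eqref{jr} and Fatou's lemma, (ii) implies (i).

Assume (i) and fix an integer $j\geq1$. Multiply $\min(-\ln h,j)$ by a continuous cutoff equal to $1$ on $[-j,j]$, and add a nonnegative bump supported outside $[-j,j]$. In this way we get a continuous, compactly supported $u\geq0$ with
\[
\int u\,d\beta=\delta,\qquad|e^{-u}-h|\leq e^{-j}\ \text{ on }[-j,j].
\]
Choose $L\geq j$ so that $u$ is supported in $(-L,L)$ and
\[
(\|u\|_\infty+1)\,\beta(\R\setminus[-L,L])\leq1/j.
\]
Extend $u|_{[-L,L]}$ with period $2L$. Take a Fej\'er mean that is uniformly within $1/(2j)$ of this extension, and add $1/(2j)$. The resulting trigonometric polynomial $g$ satisfies $0<g\leq\|u\|_\infty+1$ on $\R$, and $|g-u|\leq1/j$ on $[-L,L]$. Hence $|\int g\,d\beta-\delta|\leq2/j$.

Apply Theorem \ref{trig} with $C_g/\sqrt n\leq1/j$. We get a block triple with $|\Delta-\delta|\leq3/j$ and $|F_t^2-h(t)|\leq e^{-j}+2/j$ for $|t|\leq j$. Letting $j\to\infty$ gives (iii).
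\end{proof}

A universal recovery map is allowed to depend on $B$ and $\phi$. One might therefore hope that a few rotations suffice if their angles are chosen after $B$ and $\phi$ are known. The next theorem rules this out.

\begin{thm}\label{finite}
Let $\ell\geq1$ and $0<\varepsilon<1$. There are $B$ and $\phi$ with the following property. For all $t_1,\dots,t_\ell\in\R$ there is a pure state $A$ such that $\Delta<\varepsilon$ and $F_{t_i}^2<\varepsilon$ for every $i$. Hence $F_\mu^2<\varepsilon$ for every $\mu$ supported on $\{t_1,\dots,t_\ell\}$.
\end{thm}

\begin{proof}
Fix $\tau=(t_1,\dots,t_\ell)\in(\R/2\pi\mathbb Z)^\ell$. The set $\{t_1,\dots,t_\ell\}+2\pi\mathbb Z$ is $\beta$-null. By approximating narrow periodic bumps, we find a strictly positive trigonometric polynomial $g$ of period $2\pi$ with
\[
\int g\,d\beta<\varepsilon,\qquad g(t_i)>\ln(2/\varepsilon)\quad(1\leq i\leq\ell).
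\]
Theorem \ref{trig} gives a block triple with $\Delta<\varepsilon$, and with $F_t^2<\varepsilon$ whenever $g(t)>\ln(2/\varepsilon)$. This triple works for all tuples in a neighbourhood of $\tau$.

By compactness, finitely many block triples $(A_j,B_j,\phi_j)$, $1\leq j\leq r$, cover all tuples. Say they act on $\C^{n_j}\otimes\C^2$. Take $B=\frac1r\bigoplus_jB_j$, and let $\phi$ be the partial trace over $\C^2$ on $(\bigoplus_j\C^{n_j})\otimes\C^2$. By \eqref{blockformulas}, $(A_j,B,\phi)$ has the same loss and profile as $(A_j,B_j,\phi_j)$. The last assertion follows from \eqref{conc}.
\end{proof}

\begin{rems}\leavevmode
\begin{enumerate}
\item Replacing $\phi$ by $X\mapsto\phi(X)\otimes I/2$ changes neither $\Delta$ nor $\cR^t\circ\phi$. So these examples also lie in the setting of conditional expectations studied in \cite{cv,bh}.
\item The function $f$ in \eqref{limit} has no zeros and has modulus $1$ on the imaginary axis. It is therefore an equality case of Hirschman's scalar inequality on the strip $0\leq\re z\leq\frac12$. Theorem \ref{trig} realizes this equality case with density matrices. Conjugating a modular operator by a unitary function with an analytic continuation is a familiar idea in modular theory; compare Longo and Witten \cite{lw}.
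\end{enumerate}
\end{rems}

\section{The worst-case fidelity}

Let $\mu=m\beta+\mu_s$ be the Lebesgue decomposition of $\mu$ with respect to $\beta$, and let $\|m\|_\infty\in[0,\infty]$ be the essential supremum of $m$. Suppose that $\|m\|_\infty>0$. By the monotone and dominated convergence theorems,
\begin{equation}\label{level}
\lambda\longmapsto\delta=\int\ln^+\frac m\lambda\,d\beta
\end{equation}
is a continuous, strictly decreasing bijection from $(0,\|m\|_\infty)$ onto $(0,\infty)$. With $\lambda$ and $\delta$ related in this way, put
\[
\Phi_\mu(\delta)=\int\min(m,\lambda)\,d\beta .
\]
If $m=0$ almost everywhere, put $\Phi_\mu(\delta)=0$. The following lemma is a water-filling calculation of a standard kind.

\begin{lem}\label{water}
Let $\delta>0$.
\begin{enumerate}
\item[(i)] If $g:\R\to[0,\infty]$ is Borel and $\int g\,d\beta\leq\delta$, then $\int e^{-g}d\mu\geq\Phi_\mu(\delta)$.
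\item[(ii)] For every $\varepsilon>0$ there is a continuous, compactly supported $u\geq0$ with $\int u\,d\beta<\delta$ and $\int e^{-u}d\mu<\Phi_\mu(\delta)+\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $g_*=\ln^+(m/\lambda)$, or $g_*=0$ if $m=0$ almost everywhere. In both cases $\int g_*\,d\beta\leq\delta$ and $\int e^{-g_*}m\,d\beta=\Phi_\mu(\delta)$.

For (i) we may assume $\|m\|_\infty>0$. For each $t$, the convex function $s\mapsto m(t)e^{-s}+\lambda s$ on $[0,\infty)$ is smallest at $s=g_*(t)$. Integrating against $\beta$ gives
\[
\int e^{-g}d\mu\geq\int e^{-g}m\,d\beta\geq\Phi_\mu(\delta)+\lambda\Big(\delta-\int g\,d\beta\Big)\geq\Phi_\mu(\delta).
\]

For (ii), let $Z$ be a $\beta$-null Borel set that carries $\mu_s$. Define $v_j=j$ on $Z$, and $v_j=(1-1/j)\min(g_*,j)$ off $Z$. Then $\int v_j\,d\beta<\delta$. By dominated convergence, $\int e^{-v_j}d\mu\to\Phi_\mu(\delta)$. Fix a large $j$, and approximate $v_j$ in $L^1(\beta+\mu)$ by a continuous, compactly supported $u\geq0$. Since $|e^{-u}-e^{-v_j}|\leq|u-v_j|$, a close enough approximation has the required properties.
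\end{proof}

We now prove the main theorem.

\begin{thm}\label{main}
For every Borel probability measure $\mu$ on $\R$ and every $\delta>0$,
\[
\inf_{\Delta\leq\delta}F_\mu^2=\Phi_\mu(\delta).
\]
The infimum is the same over all triples and over block triples.
\end{thm}

\begin{proof}
Given a triple with $\Delta\leq\delta$, put $g(t)=-2\ln F_t\geq0$. Then $\int g\,d\beta\leq\delta$ by \eqref{jr}. So $F_\mu^2\geq\Phi_\mu(\delta)$ by \eqref{conc} and Lemma \ref{water}(i).

Conversely, take $u$ from Lemma \ref{water}(ii). By Theorem \ref{profile}, there are block triples with $\Delta\to\int u\,d\beta<\delta$ and $F_t^2\to e^{-u(t)}$ for every $t$. Their states $A$ are pure. So \eqref{conc} and dominated convergence give
\[
F_\mu^2=\int F_t^2\,d\mu\longrightarrow\int e^{-u}d\mu<\Phi_\mu(\delta)+\varepsilon .\qedhere
\]
\end{proof}

The theorem determines the optimal form of each natural weakening of \eqref{mu}. Here $D(\beta|\mu)=-\int\ln m\,d\beta\in[0,\infty]$ is the classical relative entropy.

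\begin{cor}\label{three}
Let $\mu$ be a Borel probability measure on $\R$.
\begin{enumerate}
\item[(i)] $\sup\,(-2\ln F_\mu-\Delta)=D(\beta|\mu)$.
\item[(ii)] For a constant $0\leq C<\infty$, the inequality $-2\ln F_\mu\leq C\Delta$ holds for all triples if and only if $\mu_s=0$ and $\|m\|_\infty\leq C$.
\item[(iii)] Both
\[
\sup_{\Delta\leq\delta}\,(1-F_\mu^2)\qquad\text{and}\qquad\sup_{\Delta\leq\delta}\,\tfrac12\|A-\cR_\mu(\phi(A))\|_1
\]
tend to $\mu_s(\R)$ as $\delta\to0$. Thus small loss forces good recovery by $\cR_\mu$, uniformly in the dimension, if and only if $\mu$ is absolutely continuous.
\end{enumerate}
\end{cor}

\begin{proof}
If $m=0$ almost everywhere, Theorem \ref{main} gives block triples with $\Delta\to0$ and $F_\mu\to0$, and all three assertions follow. So assume $\|m\|_\infty>0$. For a given triple write $g(t)=-2\ln F_t$.

(i) By \eqref{conc}, Jensen's inequality and \eqref{jr},
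\[
F_\mu^2\geq\int e^{-g}m\,d\beta\geq\exp\big(-D(\beta|\mu)-\Delta\big).
\]
In the other direction, Theorem \ref{main} shows that $\inf e^\Delta F_\mu^2\leq e^\delta\Phi_\mu(\delta)$ for every $\delta$. By \eqref{level},
\[
e^\delta\Phi_\mu(\delta)\leq\lambda e^\delta=\exp\int\ln\max(m,\lambda)\,d\beta .
\]
As $\lambda\downarrow0$, the right side decreases to $e^{-D(\beta|\mu)}$.

(ii) If $\mu_s=0$, then \eqref{conc}, Jensen's inequality and \eqref{jr} give
\[
-2\ln F_\mu\leq\int gm\,d\beta\leq\|m\|_\infty\Delta .
\]
For the converse, note that $(m-\lambda)^+\geq\lambda\ln^+(m/\lambda)$. Hence
\begin{equation}\label{defect}
1-\Phi_\mu(\delta)=\mu_s(\R)+\int(m-\lambda)^+d\beta\geq\mu_s(\R)+\lambda\delta .
\end{equation}
If the inequality holds with the constant $C$, Theorem \ref{main} gives
\[
C\delta\geq-\ln\Phi_\mu(\delta)\geq1-\Phi_\mu(\delta)\geq\mu_s(\R)+\lambda\delta .
\]
Letting $\delta\downarrow0$, so that $\lambda\uparrow\|m\|_\infty$, we get $\mu_s=0$ and $C\geq\|m\|_\infty$.

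(iii) The first limit follows from the equality in \eqref{defect}. For pure $A$, the quantity $\frac12\|A-\cR_\mu(\phi(A))\|_1$ is at least $1-F_\mu^2$. So the second supremum is at least $\mu_s(\R)$.

For any triple, the Fuchs--van de Graaf inequality gives
\[
\tfrac12\|A-\cR^t(\phi(A))\|_1\leq\sqrt{1-F_t^2}\leq\min\big(1,\sqrt{g(t)}\big).
\]
If $\Delta\leq\delta$, then $\int\sqrt g\,d\beta\leq\sqrt\delta$. Therefore, for every $L>0$,
\[
\tfrac12\|A-\cR_\mu(\phi(A))\|_1\leq\mu_s(\R)+\int_{m>L}m\,d\beta+L\sqrt\delta .
\]
Let $\delta\to0$ and then $L\to\infty$.
\end{proof}

\begin{rem}
Part (i) can be written as $\inf e^\Delta F_\mu^2=\exp\int\ln m\,d\beta$. This has the form of Szeg\H{o}'s theorem (see \cite{simon}): the infimum is a geometric mean of the density, and the singular part plays no role.
\end{rem}

\begin{example}
For $\mu=\beta$ we get $\Phi_\mu(\delta)=e^{-\delta}$. For every singular $\mu$ we get $\Phi_\mu=0$. This covers all countable mixtures of rotated Petz maps, and in particular the ordinary Petz map. So the spectral factors in the bounds of \cite{cv,gw,bh,yang} for the loss $\Delta$ cannot be replaced by absolute constants.
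\end{example}

\begin{example}
The conditions for finite constants in parts (i) and (ii) are independent. For the uniform measure on $[-T,T]$, the optimal multiplicative constant is $(1+\cosh\pi T)/(\pi T)$, but $D(\beta|\mu)=\infty$. For a Cauchy distribution, $D(\beta|\mu)$ is finite but $m$ is unbounded.
\end{example}

\begin{example}
Suppose only the rotations $|t|\leq T$ are available. Since $\beta([-T,T])=\tanh(\pi T/2)$, inequality \eqref{jr} gives
\[
-2\ln\max_{|t|\leq T}F_t\leq\coth(\pi T/2)\,\Delta .
\]
This constant is optimal, although the rotation may depend on $A$. To see this, apply Theorem \ref{profile} with $h=e^{-u}$, where $u\geq0$ is continuous, $u=1$ on $[-T,T]$, and $\delta=\int u\,d\beta$ is close to $\tanh(\pi T/2)$. By Corollary \ref{three}(ii), the same constant is achieved by one fixed measure, namely $\beta$ conditioned on $[-T,T]$.
\end{example}

The conjecture \eqref{sbw} came from a R\'enyi version of the loss, introduced in \cite{sbw}. Let $V$ be a Stinespring isometry of $\phi$. For $\frac12\leq\alpha<1$ and $\theta=(1-\alpha)/\alpha$, put
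\[
\tilde\Delta_\alpha=-\frac2\theta\ln\big\|\big(\phi(A)^{\theta/2}\phi(B)^{-\theta/2}\otimes I\big)VB^{\theta/2}A^{1/2}\big\|_{2\alpha}.
\]
For $\frac12<\alpha<1$, it is shown in the proof of \cite[Theorem 2.1]{jrsww} that
\begin{equation}\label{jrtheta}
-2\int\ln F_t\,d\beta_\theta(t)\leq\tilde\Delta_\alpha,\qquad
d\beta_\theta(t)=\frac{\sin(\pi\theta)\,dt}{2\theta(\cosh\pi t+\cos\pi\theta)}.
\end{equation}
Our results hold at each of these orders.

\begin{thm}\label{renyi}
Let $\frac12<\alpha<1$. Theorems \ref{profile} and \ref{main} and Corollary \ref{three} remain true with $\tilde\Delta_\alpha$ and $\beta_\theta$ in place of $\Delta$ and $\beta$. In particular, $-2\ln F_\mu\leq\tilde\Delta_\alpha$ holds for all triples if and only if $\mu=\beta_\theta$.
\end{thm}

\begin{proof}
The Poisson formula for the strip, applied to $(s,t)\mapsto e^{i\xi t}\sinh\xi s$, gives $\hat\beta_\theta(\xi)=\sinh(\theta\xi)/(\theta\sinh\xi)$. For the triples of Theorem \ref{trig} we have $\tilde\Delta_\alpha=-\theta^{-1}\ln|f_n(\theta/2)|^2$. So \eqref{limit} and \eqref{modulus} give
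\[
\tilde\Delta_\alpha\longrightarrow g_0+\sum_{0<|k|\leq d}g_k\,\frac{\sinh k\omega\theta}{\theta\sinh k\omega}=\int g\,d\beta_\theta .
\]
The earlier proofs use only three facts about $\Delta$ and $\beta$: the limit in Theorem \ref{trig}, inequality \eqref{jr}, and that $\beta$ is a probability measure equivalent to Lebesgue measure. We have just proved the first for $\tilde\Delta_\alpha$ and $\beta_\theta$. The second is \eqref{jrtheta}, and the third is clear.
\end{proof}

\section{Conditional mutual information}

Let $\rho$ be a tripartite density matrix whose marginals $\rho_1$ and $\rho_{23}$ are positive definite. The triple $(\rho,\rho_1\otimes\rho_{23},\tr_3)$ has loss equal to the conditional mutual information $I(1:3|2)_\rho$. Its rotated Petz maps are $\mathrm{id}_1\otimes\cR^t$, where $\cR^t$ is built from $\rho_{23}$ and $\tr_3$. This is the setting of \cite{fr}. Here the reference state is determined by $\rho$, but the worst case turns out to be unchanged.

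\begin{thm}\label{cmi}
For every Borel probability measure $\mu$ on $\R$ and every $\delta>0$,
\[
\inf\Big\{F\big(\rho\,\big|\,(\mathrm{id}_1\otimes\cR_\mu)(\rho_{12})\big)^2:\ I(1:3|2)_\rho\leq\delta\Big\}=\Phi_\mu(\delta).
\]
This remains true when systems $1$ and $3$ are required to be classical. Corollary \ref{three} also holds for this class of triples. In particular, $\beta$ is the only measure for which $-2\ln F_\mu\leq I(1:3|2)_\rho$ holds for all $\rho$.
\end{thm}

\begin{proof}
The inequality ``$\geq$'' is part of Theorem \ref{main}. For the converse, we use the standard device of giving a state a small weight in an ensemble, and then take tensor powers.

Fix $\varepsilon>0$ and take $u$ from Lemma \ref{water}(ii). Since $M(1-e^{-u/M})\to u$ as $M\to\infty$, there is an integer $M$ with
\[
\int\exp\big(-M(1-e^{-u/M})\big)\,d\mu<\Phi_\mu(\delta)+\varepsilon .
\]
Apply Theorem \ref{profile} to $h=e^{-u/M}$, with limiting loss $M^{-1}\int u\,d\beta$. By dominated convergence, there is a block triple $(A,B,\phi)$ such that
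\begin{equation}\label{seed}
M\Delta<\delta,\qquad\int\exp\big(-M(1-F_t^2)\big)\,d\mu(t)<\Phi_\mu(\delta)+\varepsilon .
\end{equation}
Keep this triple fixed. For a large integer $N$ put $p=M/N$. Then $A'=(B-pA)/(1-p)$ is a positive definite density matrix. On $\C^2\otimes\C^n\otimes\C^2$, define
\[
\sigma=p\,E_{11}\otimes A+(1-p)\,E_{22}\otimes A',\qquad\rho=\sigma^{\otimes N},
\]
where the copies of each of the three systems are grouped together. Systems $1$ and $3$ are classical, and $\sigma_{23}=B$.

Let $\Delta'$ be the loss of $(A',B,\phi)$. The function $p\mapsto D(A'|B)$ is smooth near $p=0$ and takes its minimum value $0$ there. So $\Delta'\leq D(A'|B)=O(p^2)$. By additivity,
\[
I(1:3|2)_\rho=N\big(p\Delta+(1-p)\Delta'\big)=M\Delta+O(1/N).
\]
This is less than $\delta$ for large $N$.

Let $\tau_t=(\mathrm{id}_1\otimes\cR^t)(\sigma_{12})$. The state recovered from $\rho_{12}$ by the averaged Petz map of $\rho$ is $\tau=\int\tau_t^{\otimes N}d\mu(t)$. Since $A$ is pure, $P=E_{11}\otimes A+E_{22}\otimes I$ is a projection. It satisfies
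\[
\tr P\sigma=1,\qquad\tr P\tau_t=1-p(1-F_t^2).
\]
Fidelity does not decrease under the measurement $\{P^{\otimes N},I-P^{\otimes N}\}$. Therefore, by \eqref{seed},
\begin{align*}
F(\rho|\tau)^2\leq\tr P^{\otimes N}\tau&=\int\big(1-p(1-F_t^2)\big)^Nd\mu(t)\\
&\leq\int\exp\big(-M(1-F_t^2)\big)\,d\mu(t)<\Phi_\mu(\delta)+\varepsilon .
\end{align*}
This proves the formula.

The same measurement gives $\frac12\|\rho-\tau\|_1\geq1-\tr P^{\otimes N}\tau>1-\Phi_\mu(\delta)-\varepsilon$. This estimate replaces the use of pure states in the proof of Corollary \ref{three}(iii). The rest of the proof of that corollary is unchanged.
\end{proof}

\section{Conclusions}

\begin{enumerate}
\item The counterexample of \cite{bh} extends to every averaged Petz map except the one of \cite{jrsww}. Theorem \ref{qubit} shows this with the same state and channel, varying only the $2\times2$ reference state.

\item By Theorem \ref{profile}, inequality \eqref{jr} is the only dimension-free constraint relating the loss to the fidelities of the rotated Petz maps. By Theorem \ref{finite}, no bounded number of rotations gives a dimension-free guarantee, even with angles adapted to $B$ and $\phi$.

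\item Theorem \ref{main} gives the exact worst-case fidelity of every averaged Petz map. The optimal additive correction, the optimal multiplicative constant and the limiting error are $D(\beta|\mu)$, $\|d\mu/d\beta\|_\infty$ and $\mu_s(\R)$. Theorems \ref{renyi} and \ref{cmi} give the corresponding results for the R\'enyi losses and for conditional mutual information.

\item Our extremal sequences have growing dimension, and we have not determined the exact worst case in a fixed dimension. For the trace distance we found the limit as $\delta\to0$, but not the exact worst case at a given $\delta>0$ for general $\mu$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{alb} P. M. Alberti, \emph{A note on the transition probability over $C^*$-algebras}, Lett. Math. Phys. \textbf{7} (1983), 25--32.

\bibitem{bh} S. Bhattacharya, \emph{Approximate recoverability and the quantum data processing inequality}, arXiv:2309.02074.

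\bibitem{cv} E. A. Carlen and A. Vershynina, \emph{Recovery map stability for the data processing inequality}, J. Phys. A \textbf{53} (2020), 035204.

\bibitem{fr} O. Fawzi and R. Renner, \emph{Quantum conditional mutual information and approximate Markov chains}, Comm. Math. Phys. \textbf{340} (2015), 575--611.

\bibitem{gw} L. Gao and M. M. Wilde, \emph{Recoverability for optimized quantum $f$-divergences}, J. Phys. A \textbf{54} (2021), 385302.

\bibitem{jrsww} M. Junge, R. Renner, D. Sutter, M. M. Wilde and A. Winter, \emph{Universal recovery maps and approximate sufficiency of quantum relative entropy}, Ann. Henri Poincar\'e \textbf{19} (2018), 2955--2978; arXiv:1509.07127.

\bibitem{lin} G. Lindblad, \emph{Completely positive maps and entropy inequalities}, Comm. Math. Phys. \textbf{40} (1975), 147--151.

\bibitem{lw} R. Longo and E. Witten, \emph{An algebraic construction of boundary quantum field theory}, Comm. Math. Phys. \textbf{303} (2011), 213--232.

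\bibitem{pb} A. J. Parzygnat and F. Buscemi, \emph{Axioms for retrodiction: achieving time-reversal symmetry with a prior}, Quantum \textbf{7} (2023), 1013.

\bibitem{petz} D. Petz, \emph{Sufficiency of channels over von Neumann algebras}, Quart. J. Math. \textbf{39} (1988), 97--108.

\bibitem{raw} R. Rubboli, A. Arqand and M. M. Wilde, \emph{Log-Euclidean R\'enyi conditional mutual information}, arXiv:2609.34699.

\bibitem{sbw} K. P. Seshadreesan, M. Berta and M. M. Wilde, \emph{R\'enyi squashed entanglement, discord, and relative entropy differences}, J. Phys. A \textbf{48} (2015), 395303.

\bibitem{simon} B. Simon, \emph{Szeg\H{o}'s Theorem and Its Descendants}, Princeton University Press, 2011.

\bibitem{sbt} D. Sutter, M. Berta and M. Tomamichel, \emph{Multivariate trace inequalities}, Comm. Math. Phys. \textbf{352} (2017), 37--58.

\bibitem{wilde} M. M. Wilde, \emph{Recoverability in quantum information theory}, Proc. R. Soc. A \textbf{471} (2015), 20150338.

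\bibitem{yang} T.-H. Yang, \emph{Quantum data processing equality}, arXiv:2609.33815.

\end{thebibliography}

\end{document}
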